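\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{span}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\begin{document}
\title{Fractional amalgams of matroids and Csirmaz's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that two matroids can have an amalgam as polymatroids and
  none as matroids, answering a question of Csirmaz. Deciding whether a
  matroid amalgam exists is NP-complete, even for two-element
  extensions of fixed rank.
\end{abstract}

\maketitle

\section{Introduction}
This paper compares two ways of gluing matroids along a common
restriction. The classical one asks for a matroid that extends both, an
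amalgam. The other one, which Mat\'u\v{s} \cite{Matus} used in his work
on information inequalities, allows the common extension to be a
polymatroid with real ranks. Csirmaz \cite[Problem~1]{CsirmazAdhesive}
asked whether two matroids that can be glued in the second way can
always be glued in the first. He notes in \cite{CsirmazConvolution} that
no counterexample is known, and to our knowledge none has been found
since. A positive answer would reduce the existence of amalgams to
linear programming.

Most earlier work on amalgams concerns the conjecture of Poljak and
Turz\'ik \cite{PoljakTurzik} that gluing is always possible only over
modular matroids; a proof has been announced by Shin \cite{Shin}. Bachem
and Kern \cite{BachemKern}, Bonin \cite{Bonin}, and Hochst\"attler and
Wilhelmi \cite{HW} obtain extensions without an amalgam by erecting a
V\'amos cube over a non-modular pair of flats. Csirmaz
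\cite{CsirmazConvolution} traced these obstructions to one linear
inequality that holds in all polymatroids, so they do not separate the
two notions.

We start from the way in which Hochst\"attler and Wilhelmi construct
amalgams in rank~4. The natural candidate for the rank function can
violate submodularity only over a non-modular pair of the common part,
and in their setting each violation is repaired by lowering the rank of
a union or of an intersection. We use a configuration in which both
repairs are possible. One of them produces the V\'amos cube, the other
four concurrent lines. A matroid has to carry out one of the repairs in
full, whereas a polymatroid may carry out half of each. By coupling many
such choices we encode an arbitrary system of linear inequalities in a
pair of matroids, in such a way that matroid amalgams correspond to
integer solutions. This answers Csirmaz's question in the negative. It
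also shows that the existence of an amalgam has no good characterization
unless $\mathrm{NP}=\mathrm{coNP}$.

All ground sets are finite. For notions from matroid theory that are not
explained here see \cite{Oxley}.

\section{Our results}

A {\em polymatroid} on $E$ is an increasing submodular function
$f\colon 2^E\to\mathbb{R}$ with $f(\emptyset)=0$. We identify a matroid
with its rank function and write
\[ f(S\mid K)=f(S\cup K)-f(K). \]
This quantity does not increase when $K$ grows. We say that $K$
{\em spans} $S$ if it is zero.

Let $N_1$ and $N_2$ be matroids on $E_1$ and $E_2$ with the same
restriction $M$ to $T=E_1\cap E_2$. A {\em fractional amalgam} of $N_1$
and $N_2$ is a polymatroid on $E_1\cup E_2$ that restricts to $N_i$ on
$E_i$ for $i=1,2$. It is {\em $\frac1m$-integral} if its values lie in
$\frac1m\mathbb{Z}$. For $m=1$ it is a matroid, and we call it an
{\em amalgam}.

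\begin{problem}[Csirmaz \cite{CsirmazAdhesive}]\label{prob:csirmaz}
  If two matroids have a fractional amalgam, must they have an amalgam?
\end{problem}

In two cases the common part alone guarantees an amalgam.

\begin{theorem}[Ingleton, see {\cite[Section~11.4]{Oxley}}; \cite{HW}]
  Any two extensions of $M$ have an amalgam provided that
  \begin{enumerate}
  \item $M$ is modular, or
  \item $M$ has rank $4$ and all its non-empty modular cuts are
    principal.
  \end{enumerate}
\end{theorem}

The answer is also positive for single-element extensions.

\begin{prop}\label{prop:one}
  If $E_1\setminus T=\{x\}$ and $N_1,N_2$ have a fractional amalgam $f$,
  then they have an amalgam.
\end{prop}

\begin{proof}
  Let $\mathcal{M}$ be the set of flats $F$ of $N_2$ with
  $f(x\mid F)=0$. It is closed upwards. If $F,G\in\mathcal{M}$ form a
  modular pair, then
  \[ f((F\cap G)\cup x)\le f(F)+f(G)-f(F\cup G)=f(F\cap G). \]
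  Thus $\mathcal{M}$ is a modular cut, and by \cite{Crapo} it defines an
  extension of $N_2$ by $x$. In this extension a set $S\subseteq T$
  spans $x$ if and only if $f(x\mid S)=0$, that is, if and only if it
  spans $x$ in $N_1$.
\end{proof}

With two new elements on either side, the fractional amalgams can be as
complicated as any polytope. This is our main result.

\begin{theorem}\label{theo:main}
  Let $Q\subseteq[0,1]^n$ be a rational polytope. There are a matroid
  $M$ of rank $220$, two extensions $N_1,N_2$ of $M$ of the same rank by
  two elements each, and sets $S_1,\dots,S_n\subseteq E_1\cup E_2$ such
  that, with $t(f)=(f(S_v)-201)_{v=1}^n$, the following holds.
  \begin{enumerate}
  \item The map $t$ sends the set of fractional amalgams of $N_1$ and
    $N_2$ onto $Q$.
  \item For every positive integer $m$ it sends the set of
    $\frac1m$-integral fractional amalgams onto
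    $Q\cap\frac1m\mathbb{Z}^n$.
  \item $N_1$ and $N_2$ are representable over every infinite field.
  \end{enumerate}
\end{theorem}

Sections~\ref{sec:switch} to \ref{sec:stack} prepare the proof, which is
given in Section~\ref{sec:proof}. The choice $Q=\{1/k\}$ settles
Problem~\ref{prob:csirmaz} and shows that no bound on the denominators
can be rescued.

\begin{corollary}
  For every $k\ge2$ there are two representable matroids that have a
  $\frac1m$-integral fractional amalgam if and only if $k$ divides $m$.
  In particular, they have a fractional amalgam and no amalgam.
\end{corollary}

By Proposition~\ref{prop:one} the number of new elements in
Theorem~\ref{theo:main} is best possible. The same step from one element
to two changes the complexity of the problem, as we show in
Section~\ref{sec:conclusion}.

\begin{theorem}\label{theo:complexity}
  Fix $\rho\ge220$. Let $N_1$ and $N_2$ have rank at most $\rho$ and be
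  given by their ground sets and their lists of bases.
  \begin{enumerate}
  \item The existence of a fractional amalgam can be decided in
    polynomial time. So can the existence of an amalgam if
    $|E_1\setminus T|=1$.
  \item The existence of an amalgam is NP-complete. It remains NP-hard
    for representable matroids with
    $|E_1\setminus T|=|E_2\setminus T|=2$ that have a
    $\frac12$-integral fractional amalgam.
  \end{enumerate}
\end{theorem}

\section{The V\'amos Cube as a Switch}\label{sec:switch}

For a polymatroid $f$ we write $f/F$ for $f(\,\cdot\mid F)$ on the same
ground set, so that contracted elements remain as loops.

Let $A=\{a,a'\}$, $B=\{b,b'\}$, $C=\{c,c'\}$ and $D=\{d,d'\}$. We
consider two matroids on $A\cup B\cup C\cup D$. The V\'amos cube $V$ has
rank $4$, and its non-spanning circuits are the unions of two of the
four pairs, except for $C\cup D$. The matroid $P=M(K_{2,4})$ has
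rank~$5$, and its circuits are all six unions of two pairs.
Geometrically, $P$ consists of two points on each of four concurrent
lines. The next lemma can be read off from the circuits.

\begin{lemma}\label{lem:VP}
  \begin{enumerate}
  \item $V\setminus D=P\setminus D$ and $V\setminus C=P\setminus C$.
    Both are copies of $M(K_{2,3})$.
  \item In $V/(A\cup B)$ the set $C\cup D$ is one parallel class. In
    $P/(A\cup B)$ the sets $C$ and $D$ are two different parallel
    classes.
  \item In $V/\{c',d'\}$ and in $P/\{c',d'\}$ the only loops are $c'$
    and $d'$. The former has no parallel pair, and the only parallel
    pair of the latter is $\{c,d\}$.
  \end{enumerate}
\end{lemma}

So $V$ and $P$ are amalgams of the same two matroids. They are the two
repairs mentioned in the introduction, applied to the sets
$A\cup C\cup D$ and $B\cup C\cup D$. In each of them $c$ and $d$ become
parallel in exactly one of the two contractions. Every fractional
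amalgam satisfies a quantitative form of this alternative.

\begin{lemma}\label{lem:switch}
  If $f$ is a fractional amalgam of $V\setminus D$ and $V\setminus C$,
  then
  \[ f(c\mid A\cup B\cup d)+f(c\mid\{c',d',d\})\le1. \]
\end{lemma}

\begin{proof}
  As $A\cup c'$ spans $c$ and $f(A\mid D)=1$, we have
  $f(A\cup C\cup D)\le f(D\cup c')+1$. Moreover
  $f(B\cup C\cup D)\le f(B\cup C)+f(B\cup D)-f(B)=4$. Submodularity
  applied to these two sets gives
  \[ f(A\cup B\cup C\cup D)+f(C\cup D)\le f(D\cup c')+5. \]
  The first term of the assertion equals $f(A\cup B\cup C\cup D)-4$,
  since $A\cup c$ spans $c'$ and $A\cup d$ spans $d'$. The second equals
  $f(C\cup D)-f(D\cup c')$.
\end{proof}

\section{Covering Conditions}\label{sec:cover}

Next we need configurations that prevent $c$ and $d$ from being parallel
in too many contractions. A {\em pattern} is a set $I$ together with
subsets $I_1,\dots,I_k$ and a number $h$, taken from the following list.
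\[
\begin{array}{llll}
\text{(a)} & I=\{1,2\}, & \{1\},\ \{2\}, & h=1,\\
\text{(b)} & I=\{1,\dots,4\}, & \{1,2\},\ \{3,4\}, & h=1,\\
\text{(c)} & I=\{1,\dots,6\}, & \{1,2\},\ \{3,4\},\ \{5,6\}, & h=1,\\
\text{(d)} & I=\{1,2,3\}, & \{2,3\},\ \{1,3\},\ \{1,2\}, & h=2.
\end{array}
\]
A {\em state} of the pattern is a vector $\varepsilon\in\{0,1\}^k$ with
$\sum_j\varepsilon_j\ge h$. Put
$\Delta=I\setminus\bigcup_{\varepsilon_j=0}I_j$. In all four cases
$\Delta$ is non-empty, and it meets $I_j$ if and only if
$\varepsilon_j=1$.

Let $H=\{e_0\}\cup\{e_i: i\in I\}$ be a basis of a rational vector space
and let
\[ c=e_0+\sum_{i\in I}e_i,\qquad d=c+\sum_{i\in\Delta}i\,e_i. \]
Put $c'=d'=0$ in pattern (a), and $c'=c$, $d'=d$ in the other patterns.
These vectors represent a matroid $\Gamma^\varepsilon$ on
$H\cup C\cup D$. Finally, let
\[ F_j=\{e_i: i\in I\setminus I_j\}\quad\text{and}\quad
   H_j=H\setminus F_j. \]

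\begin{lemma}\label{lem:patterns}
  \begin{enumerate}
  \item $H\cup c$ and $H\cup d$ are circuits. Hence
    $\Gamma^\varepsilon\setminus D$ and $\Gamma^\varepsilon\setminus C$
    do not depend on $\varepsilon$.
  \item The closure of $d$ is $D\cup c'$ in pattern (a) and $D$
    otherwise.
  \item $H_j$ is a basis of $\Gamma^\varepsilon/F_j$, and $c,d$ are
    parallel there if and only if $\varepsilon_j=0$. Apart from this,
    the elements of $H_j\cup\{c,d\}$ are in general position, with one
    exception: in pattern (d) with $\Delta=\{i\}$ and $j\ne i$, the
    points $c,d,e_i$ are collinear.
  \end{enumerate}
\end{lemma}

\begin{proof}
  All coordinates of $c$ and $d$ are non-zero, which gives (i). Together
  with $\Delta\ne\emptyset$ it gives (ii). Contracting $F_j$ leaves the
  coordinates indexed by $\{0\}\cup I_j$, of which there are two or
  three. Those of $c$ are all equal. Those of $d$ are all equal if $I_j$
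  misses $\Delta$, and pairwise distinct if $I_j\subseteq\Delta$. The
  only other case is the stated exception, in which $d-c$ is a non-zero
  multiple of $e_i$.
\end{proof}

\begin{lemma}\label{lem:cover}
  Let $f$ be a fractional amalgam of $\Gamma^\varepsilon\setminus D$ and
  $\Gamma^\varepsilon\setminus C$ with $f(c\mid d)=1$. Then
  $\sum_j f(c\mid F_j\cup d)\ge h$.
\end{lemma}

\begin{proof}
  For $S\subseteq H\setminus e_0$ let
  $u(S)=f(c\mid S\cup d)=f(S\cup\{c,d\})-|S|-1$. This function is
  non-negative and submodular, and $u(\emptyset)=1$. In particular
  $u(S\cap S')\le u(S)+u(S')$. In patterns (a), (b) and (c) the sets
  $F_j$ have empty intersection, so $\sum_j u(F_j)\ge1$. In pattern (d)
  they are pairwise disjoint, so
  $\sum_j u(F_j)\ge 2u(\emptyset)+u(F_1\cup F_2\cup F_3)\ge2$.
\end{proof}

\section{Prescribing Contractions}\label{sec:stack}

We want to use many of the above configurations at once, all with the
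same elements $c,c',d,d'$. To this end we realize them as different
contractions of one large polymatroid.

A polymatroid $\gamma'$ is a {\em quotient} of a polymatroid $\gamma$ on
the same set if $\gamma'(S\mid K)\le\gamma(S\mid K)$ for all $S$ and
$K$. It suffices to check this for singletons $S$. Contractions and
truncations are quotients. The relation is transitive, and it is
preserved by restrictions and by convex combinations with the same
weights on both sides.

Throughout this section $\Lambda$ is a finite poset that consists of a
least element $\hat0$, a greatest element $\hat1$ and two antichains,
whose members we call {\em gadgets} and {\em nodes}. We assume that each
gadget lies below at least one and at most four nodes, that no node lies
below a gadget, and that two gadgets lie below at most one common node.
Then $\Lambda$ is a lattice. Put
\[ \varphi(\hat0)=0,\quad \varphi(\text{gadget})=120,\quad
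   \varphi(\text{node})=200,\quad \varphi(\hat1)=220. \]
For incomparable $\lambda,\mu\in\Lambda$ we have
\begin{equation}\label{eq:margin}
  \varphi(\lambda)+\varphi(\mu)\ge
  \varphi(\lambda\vee\mu)+\varphi(\lambda\wedge\mu)+20.
\end{equation}
Indeed, if one of them is a gadget, then $\lambda\wedge\mu=\hat0$ and
the left side is at least $240$. For two nodes it is $400$. Let $Z$ be a
set with $220$ elements {\em of type $\lambda$} for every
$\lambda\ne\hat0$, and let $Z_\lambda$ be the set of elements of type at
most $\lambda$.

\begin{definition}
  Let $W$ be a set of at most $20$ elements, disjoint from $Z$. A
  {\em family} on $W$ consists of polymatroids $\gamma_\lambda$ on $W$,
  $\lambda\in\Lambda$, such that $\gamma_{\hat0}$ is the free matroid,
  $\gamma_{\hat1}=0$, and $\gamma_\mu$ is a quotient of $\gamma_\lambda$
  whenever $\lambda\le\mu$. Its {\em stack} is the function
  $f=\min_\lambda f_\lambda$ on the subsets of $W\cup Z$, where
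  \[ f_\lambda(S)=\varphi(\lambda)+\gamma_\lambda(S\cap W)
     +|(S\cap Z)\setminus Z_\lambda|. \]
\end{definition}

This is a variant of Csirmaz's convolution \cite{CsirmazConvolution},
which in turn is modelled on the description of a matroid by its cyclic
flats \cite{BoninDeMier}. Note that for $W'\subseteq W$ the restriction
of the stack to $W'\cup Z$ is the stack of the restricted family.

\begin{lemma}\label{lem:stack}
  The stack $f$ is a polymatroid with $f(S)\le|S|$ for all $S$, and
  \[ f(Z_\lambda\cup S)=\varphi(\lambda)+\gamma_\lambda(S)
     \quad\text{for all }\lambda\in\Lambda\text{ and }S\subseteq W. \]
\end{lemma}

\begin{proof}
  The function $f$ is increasing and $0\le f(S)\le f_{\hat0}(S)=|S|$.
  Submodularity follows from
  \begin{equation}\label{eq:sub}
    f_\lambda(S)+f_\mu(S')\ge
    f_{\lambda\vee\mu}(S\cup S')+f_{\lambda\wedge\mu}(S\cap S').
  \end{equation}
  To prove \eqref{eq:sub}, consider the elements of $Z$ first. An
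  element outside $Z_{\lambda\vee\mu}$ contributes equally to both
  sides. An element of $Z_{\lambda\vee\mu}$ contributes at most $1$ to
  the right side, and it does so only if it lies in $S\cap S'$ and not
  in $Z_{\lambda\wedge\mu}=Z_\lambda\cap Z_\mu$. Then it contributes to
  the left side as well. So we may assume $S,S'\subseteq W$.

  If $\lambda\le\mu$, then \eqref{eq:sub} holds because
  \[ \gamma_\mu(S\mid S')\le\gamma_\mu(S\mid S\cap S')
     \le\gamma_\lambda(S\mid S\cap S'). \]
  The case $\mu\le\lambda$ is symmetric. If $\lambda$ and $\mu$ are
  incomparable, \eqref{eq:sub} follows from \eqref{eq:margin}, since
  $\gamma_{\lambda\vee\mu}(S\cup S')\le\gamma_\lambda(S)+\gamma_\mu(S')$
  and $\gamma_{\lambda\wedge\mu}(S\cap S')\le20$.

  For the last assertion note that
  $f_\lambda(Z_\lambda\cup S)=\varphi(\lambda)+\gamma_\lambda(S)\le220$.
  If $\mu\not\ge\lambda$, the elements of type $\lambda$ alone
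  contribute $220$ to $f_\mu(Z_\lambda\cup S)$. If $\mu>\lambda$, then
  $\varphi(\mu)\ge\varphi(\lambda)+20$. So the minimum is attained at
  $\lambda$.
\end{proof}

In particular, the stack of a family of matroids is a matroid of rank
$220$ that is spanned by $Z$.

\begin{lemma}\label{lem:linear}
  Let $\mathbb{K}$ be an infinite field. Assume that each
  $\gamma_\lambda$ is represented by a matrix with row space
  $R_\lambda\subseteq\mathbb{K}^W$, and that $R_\mu\subseteq R_\lambda$
  whenever $\lambda\le\mu$. Then the stack is representable over
  $\mathbb{K}$.
\end{lemma}

\begin{proof}
  Let $U=\mathbb{K}^W\oplus\mathbb{K}^{220-|W|}$. Assign $20$ vectors of
  $U$ to each node, and $100-20k\ge20$ vectors to each gadget that lies
  below exactly $k$ nodes. Choose the first components of the vectors
  assigned to $\lambda$ so that they span $R_\lambda$. Choose all second
  components so that any set of at most $200$ of them is independent.
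  For a gadget or a node $\lambda$, let $U_\lambda$ be the span of the
  vectors assigned to all $\mu\ge\lambda$. Put $U_{\hat0}=U$ and
  $U_{\hat1}=0$. Then $U_\lambda$ projects onto $R_\lambda$ and has
  dimension $220-\varphi(\lambda)$. Moreover
  $U_\lambda\cap U_\mu=U_{\lambda\vee\mu}$, since for
  $\lambda,\mu\ne\hat0$ at most $200$ vectors are involved.

  We work in the dual space of $U$. Represent each $x\in W$ by its
  coordinate functional. The annihilators $G_\lambda=U_\lambda^\perp$
  satisfy $G_\lambda+G_\mu=G_{\lambda\vee\mu}$ and
  \[ \dim(G_\lambda+\spn S)=\varphi(\lambda)+\gamma_\lambda(S)
     \quad\text{for }S\subseteq W. \]
  Represent the elements of $Z$ one after the other, each element $z$ of
  type $\lambda$ by a vector in general position in $G_\lambda$ (cf.\
  \cite{Lovasz}). By this we mean that
  $\dim(G+\spn z)=\min\{\dim G+1,\dim(G+G_\lambda)\}$ for each of the
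  finitely many subspaces $G$ spanned by earlier vectors and some of the
  $G_\mu$. Applying this equation to the elements of $S\cap Z$ in
  reverse order, we find that $S\subseteq W\cup Z$ has rank
  \[ \min_{S'\subseteq S\cap Z}
     \Bigl(\dim\bigl(G_{\lambda(S')}+\spn(S\cap W)\bigr)
     +|(S\cap Z)\setminus S'|\Bigr), \]
  where $\lambda(S')$ is the join of the types that occur in $S'$. The
  term for $S'$ is at least $f_{\lambda(S')}(S)$, and the term for
  $S'=S\cap Z_\lambda$ is at most $f_\lambda(S)$. So the rank is $f(S)$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

We first bring $Q$ into a normal form. A {\em literal} is a variable
$t_v$ or its complement $1-t_v$. A {\em clause system} consists of
finitely many inequalities
\[ \ell_1+\ell_2+\ell_3\ge h,\qquad h\in\{1,2\}, \]
where the $\ell_i$ are literals, not necessarily distinct. All variables
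range over $[0,1]$.

\begin{prop}\label{prop:normal}
  There is a clause system whose solution set is mapped onto $Q$ by the
  projection to the first $n$ variables, and whose solutions with values
  in $\frac1m\mathbb{Z}$ are mapped onto $Q\cap\frac1m\mathbb{Z}^n$ for
  every $m$.
\end{prop}

\begin{proof}
  The equation $\ell_1+\ell_2=\ell_3$ is equivalent to the two
  inequalities
  \[ \ell_1+\ell_2+(1-\ell_3)\ge1,\qquad
     (1-\ell_1)+(1-\ell_2)+\ell_3\ge2. \]
  The equation $z+z=z$ provides a variable $z$ with value $0$. With new
  variables for the partial sums we can therefore express that a sum of
  any number of literals equals a literal. If $Q$ is empty, we add
  $z+z+z\ge1$ and are done.

  Otherwise describe $Q$ by inequalities with integer coefficients.
  Passing to complements and repeating literals, we write each of them
  as $\ell_1+\dots+\ell_k\le b$ with an integer $b\ge0$. We replace it
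  by
  \[ \sum_{j=1}^b u_{ij}=\ell_i\quad(1\le i\le k),\qquad
     \sum_{i=1}^k u_{ij}=y_j\quad(1\le j\le b) \]
  with new variables $u_{ij}$ and $y_j$. These equations imply the
  inequality. Conversely, if the inequality holds, place intervals of
  lengths $\ell_1,\dots,\ell_k$ one after the other in $[0,b]$, starting
  at $0$. Let $u_{ij}$ be the length of the part of the $i$-th interval
  that lies in $[j-1,j]$. This solves the equations, and it does so in
  $\frac1m\mathbb{Z}$ if all $\ell_i$ lie in $\frac1m\mathbb{Z}$.
\end{proof}

From now on we fix an arbitrary clause system. We prove
Theorem~\ref{theo:main} with its solution set in place of $Q$, which
suffices by Proposition~\ref{prop:normal}.

\medskip
\textbf{The lattice.} For a variable $t_v$ let $l$ be the number of its
occurrences, or $l=1$ if there are none. Introduce gadgets
$g_1,\dots,g_{2l}$, called {\em switches}, with indices modulo $2l$.
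Above $g_i$ put a {\em positive} node $g_i^+$ and a {\em negative} node
$g_i^-$. For odd $i$ label $g_i^+$ by $t_v$ and $g_i^-$ by $1-t_v$, and
for even $i$ the other way round. For $1\le i\le l$ introduce two more
gadgets, called {\em links}: one of pattern (a) below $g_{2i-1}^-$ and
$g_{2i}^-$, and one of pattern (b) below $g_{2i}^+$ and $g_{2i+1}^+$. To
the $i$-th occurrence of $t_v$ assign that one of the nodes
$g_{2i}^+,g_{2i+1}^+$ whose label is the occurring literal.

For each inequality of the system introduce a gadget, called a
{\em clause}, below the three nodes assigned to its literals. It has
pattern (c) if $h=1$ and pattern (d) if $h=2$. Finally, above each link
and each clause put one further node of its own, its {\em anchor}.
Anchors carry no label.

Every labelled node lies above one switch, one link and at most one
clause. The labelled nodes above a link or a clause all have the same
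sign, and each link of pattern (b) serves at most one occurrence. So two
gadgets lie below at most one common node, and we have a lattice
$\Lambda$ as in Section~\ref{sec:stack}.

\medskip
\textbf{The matroids of the gadgets.} Let $W$ be the disjoint union of
$A,B,C,D$ and two sets $Y'$ and $Y''$ of sizes $5$ and $7$, so that
$|W|=20$. A gadget $g$ receives a set $W_g\subseteq W$, a set
$F_{g,j}\subseteq W_g$ for each labelled node $j>g$, and a set of
states. A state $\varepsilon$ assigns $0$ or $1$ to each of these nodes
and determines a matroid $\Gamma_g^\varepsilon$ on $W_g$.

For a switch, $W_g=A\cup B\cup C\cup D$, $F_{g,g^+}=A\cup B$ and
$F_{g,g^-}=\{c',d'\}$. Its states are
$(\varepsilon_{g^+},\varepsilon_{g^-})=(1,0)$ with matroid $P$, and
$(0,1)$ with matroid $V$. For a link or a clause we number the labelled
nodes above it and take the data of its pattern from
Section~\ref{sec:cover}. Here $W_g=H\cup C\cup D$, where
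$H\subseteq Y'$ for a link and $H\subseteq Y''$ for a clause. In all
cases we extend $\Gamma_g^\varepsilon$ to $W$ by coloops.

\medskip
\textbf{The matroids of the nodes.} For a labelled node $j$ we define
matroids on $W$ of rank $3$ if $j$ is positive and of rank $2$ if $j$ is
negative. Their set of loops is $\bigcup_{g<j}F_{g,j}$. In $\Omega_j^1$
the other elements are in general position, except that $C$ and $D$ are
parallel pairs if $j$ is positive. The matroid $\Omega_j^0$ is defined
in the same way, but with $c$ and $d$ parallel in addition.

A state $\varepsilon$ of a gadget $g<j$ {\em selects} the matroid
$\Omega_j^{\varepsilon_j}$, unless we are in the exceptional case of
Lemma~\ref{lem:patterns}(iii). In that case it selects the
{\em variant} of $\Omega_j^1$ in which $e_i\in Y''$ is a third point on
the line through $c$ and $d$.

The matroid of the anchor of $g$ has rank $1$, and its loops are the
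elements of the closure of $d$ in $\Gamma_g^\varepsilon$. By
Lemma~\ref{lem:patterns}(ii) it does not depend on $\varepsilon$. Every
state of $g$ selects it.

\begin{lemma}\label{lem:select}
  For each node $j>g$, the matroid $\Omega$ selected by a state
  $\varepsilon$ of $g$ is a quotient of $\Gamma_g^\varepsilon$. If $g$
  is not a clause and $\Omega=\Omega_j^1$, the same is true of every
  variant of $\Omega_j^1$.
\end{lemma}

\begin{proof}
  The matroid of an anchor is a truncation of a contraction of
  $\Gamma_g^\varepsilon$. Let $j$ be labelled. By Lemmas~\ref{lem:VP}
  and \ref{lem:patterns}(iii), $\Omega|W_g$ equals
  $(\Gamma_g^\varepsilon|W_g)/F_{g,j}$, truncated to rank $2$ if $g$ is
  a switch and $j=g^-$. If $g$ is not a clause, then $W_g$ misses $Y''$,
  so the variants have the same restriction to $W_g$ as $\Omega_j^1$.
  Now let $x\in W\setminus K$. If $x\in W_g$, then
  \[ \Omega(x\mid K)\le\Omega(x\mid K\cap W_g)
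     \le\Gamma_g^\varepsilon(x\mid K\cap W_g)
     =\Gamma_g^\varepsilon(x\mid K). \]
  Otherwise $\Omega(x\mid K)\le1=\Gamma_g^\varepsilon(x\mid K)$.
\end{proof}

\textbf{The two extensions.} All matroids attached to one gadget or one
node have the same restriction to $W_1=W\setminus D$, and the same
restriction to $W_2=W\setminus C$. For gadgets this is
Lemma~\ref{lem:VP}(i) and Lemma~\ref{lem:patterns}(i). For nodes it
holds because the dependencies that distinguish their matroids involve
both $C$ and $D$. By Lemma~\ref{lem:select} these restrictions form a
family on $W_1$ and a family on $W_2$. Let $N_1$ and $N_2$ be their
stacks. They are extensions by $C$ and by $D$ of a common matroid $M$ on
$T=(W_1\cap W_2)\cup Z$, and all three matroids have rank $220$.

For each variable $t_v$ fix a node $j$ with label $t_v$ and put
$S_v=Z_j\cup\{c,d\}$. Since $Z_j\cup d$ has rank $201$ in $N_2$, every
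fractional amalgam $f$ satisfies $t_v(f)=f(c\mid Z_j\cup d)$.

\begin{lemma}\label{lem:sound}
  If $f$ is a fractional amalgam of $N_1$ and $N_2$, then $t(f)$ solves
  the clause system.
\end{lemma}

\begin{proof}
  For a labelled node $j$ let $p_j=f(c\mid Z_j\cup d)\in[0,1]$. For a
  gadget $g$ let $f^g$ be the restriction of $f/Z_g$ to $W_g$. By
  Lemma~\ref{lem:stack}, $f^g$ agrees with the matroids of $g$ on
  $W_g\setminus D$ and on $W_g\setminus C$. If $g<j$, then $Z_j$  contains $Z_g$, and by the same lemma it spans each element of
  $F_{g,j}$. Hence
  \begin{equation}\label{eq:up}
    p_j\le f^g(c\mid F_{g,j}\cup d).
  \end{equation}
  For a switch $g$, Lemma~\ref{lem:switch} now gives
  \begin{equation}\label{eq:switch}
    p_{g^+}+p_{g^-}\le1.
  \end{equation}

  Let $g$ be a link or a clause. We claim that \eqref{eq:up} holds with
  equality. Put $K=Z_g\cup F_{g,j}$ and $K'=Z_j\cup F_{g,j}$, and let
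  $H_j\subseteq T$ be as in Section~\ref{sec:cover}. Then $K\cup H_j$
  spans $c$ and $d$, and $f(H_j\mid K)=f(H_j\mid K')=|H_j|$. For
  $S\subseteq\{c,d\}$ it follows that
  \[ |H_j|=f(S\mid K)+f(H_j\mid K\cup S)
     \ge f(S\mid K')+f(H_j\mid K'\cup S)=|H_j|. \]
  The inequality holds term by term, as $K\subseteq K'$. So
  $f(S\mid K)=f(S\mid K')$, and the claim follows by taking $S=\{c,d\}$
  and $S=\{d\}$.

  If $o$ is the anchor of $g$, then $Z_o$ spans $d$ and
  $f(c\mid Z_o)=1$. Since $Z_g\subseteq Z_o$, we get $f^g(c\mid d)=1$.
  Lemma~\ref{lem:cover} now yields
  \begin{equation}\label{eq:cover}
    \sum_j p_j\ge h,
  \end{equation}
  where $j$ runs over the labelled nodes above $g$.

  Consider the $4l$ labelled nodes of a variable $t_v$. They are
  partitioned into pairs by its $2l$ switches, and again by its $2l$
  links. Summing \eqref{eq:switch} over the former and \eqref{eq:cover}
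  over the latter, we see that all these inequalities are equations.
  Going around the cycle of switches and links, we find that every $p_j$
  is the value of the label of $j$ at $t(f)$. For the clauses,
  \eqref{eq:cover} then says that $t(f)$ solves the system.
\end{proof}

\begin{lemma}\label{lem:complete}
  Every solution $t$ of the clause system equals $t(f)$ for a fractional
  amalgam $f$. If $t$ has values in $\frac1m\mathbb{Z}$, then $f$ can be
  chosen $\frac1m$-integral.
\end{lemma}

\begin{proof}
  Let $p_j$ be the value of the label of $j$ at $t$. For each gadget $g$
  we define a random state by McNaughton's wrap-around rule
  \cite{McNaughton}. Starting at $0$, place half-open arcs of lengths
  $p_j$ one after the other on $\mathbb{R}/\mathbb{Z}$, one for each
  labelled node $j>g$. Choose a uniform point of the circle, and let
  $\varepsilon_j=1$ if and only if it lies on the arc of $j$. For a
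  switch the arcs cover the circle exactly once. For a link or a clause
  they cover it at least $h$ times. So $\varepsilon$ is a state of $g$,
  and $\varepsilon_j=1$ has probability $p_j$. If $t$ has values in
  $\frac1m\mathbb{Z}$, so do the probabilities of all states.

  Let $\gamma_g$ be the expectation of $\Gamma_g^\varepsilon$. For a
  node $j$ choose a gadget below it, taking the clause if there is one.
  Let $\gamma_j$ be the expectation of the matroid selected by the
  random state of this gadget. By Lemma~\ref{lem:select}, $\gamma_j$ is
  a quotient of $\gamma_g$ for the chosen gadget $g$. Any other gadget
  $g'<j$ is not a clause. The random states of $g$ and $g'$ give the
  same distribution to $\varepsilon_j$, so they can be coupled to agree
  at $j$. Hence Lemma~\ref{lem:select} shows that $\gamma_j$ is a
  quotient of $\gamma_{g'}$, too.

  Thus we have a family on $W$. It restricts to the families that define
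  $N_1$ and $N_2$, so its stack $f$ is a fractional amalgam. It is
  $\frac1m$-integral if $t$ has values in $\frac1m\mathbb{Z}$. Finally,
  $f(Z_j\cup\{c,d\})=200+\gamma_j(\{c,d\})=201+p_j$ for each labelled
  node $j$, which gives $t(f)=t$.
\end{proof}

Lemmas~\ref{lem:sound} and \ref{lem:complete} prove parts (i) and (ii)
of Theorem~\ref{theo:main}. It remains to prove part (iii).

\begin{lemma}
  $N_1$ and $N_2$ are representable over every infinite field
  $\mathbb{K}$.
\end{lemma}

\begin{proof}
  We verify the assumptions of Lemma~\ref{lem:linear} for the family on
  $W_1$. The argument for $W_2$ is the same with $d,d'$ in place of
  $c,c'$. Represent a switch by
  \[ a=x_1,\quad a'=x_1+x_0,\quad b=x_2,\quad b'=x_2+x_0,\quad
     c'=x_3,\quad c=x_3+x_0 \]
  with independent vectors $x_0,\dots,x_3$. Represent a link or a clause
  by a basis $H$, its sum $c$, and $c'=0$ or $c'=c$ according to the
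  pattern. Use further independent vectors for the coloops. We have to
  represent each node so that its vectors are a linear image of those of
  every gadget below it.

  For an anchor we apply a linear functional that vanishes on its loops,
  which form a flat, and on no other element. For a labelled node $j$ of
  rank $q$ fix a non-zero vector $y\in\mathbb{K}^q$. For each gadget
  $g<j$ apply to $W_g\cap W_1$ a generic linear map to $\mathbb{K}^q$
  among those that send $F_{g,j}\cap W_1$ to $0$ and $c$ to $y$. The
  sets $W_g\cap W_1$ overlap only in $C$, and the maps agree there: $c'$
  goes to $y$ if $j$ is positive and to $0$ if $j$ is negative. Send the
  remaining elements of $W_1$ to generic vectors.

  Besides $y$ and the loops, a link or a clause contributes $q$ generic
  vectors with sum $y$. The switch contributes nothing further if $j$ is
  positive, and $u,u+y,u',u'+y$ with generic $u,u'\in\mathbb{K}^2$ if
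  $j$ is negative. Any $q$ among $y$ and all these vectors are
  independent. So we have represented the matroid of $j$ on $W_1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The construction has a size linear in the size of the clause system.
This gives the remaining theorem.

\begin{proof}[Proof of Theorem~\ref{theo:complexity}]
  (i) The lattices of flats $L_1,L_2$ of $N_1,N_2$ have polynomial size.
  Write $\cl_i$ for the closure in $N_i$. Consider the increasing
  submodular functions $\psi$ on $L_1\times L_2$ that satisfy
  $\psi(F_1,F_2)=N_1(F_1)$ whenever $F_2\subseteq\cl_2(F_1\cap T)$, and
  the same condition with the indices exchanged. A fractional amalgam
  $f$ yields such a function by $\psi(F_1,F_2)=f(F_1\cup F_2)$.
  Conversely,
  \[ f(S)=\psi\bigl(\cl_1(S\cap E_1),\cl_2(S\cap E_2)\bigr) \]
  is a fractional amalgam, because the argument of $\psi$ turns unions
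  into joins. The existence of $\psi$ is a linear feasibility problem of
  polynomial size. The second assertion follows from
  Proposition~\ref{prop:one}.

  (ii) An amalgam has rank at most $2\rho$. Its list of bases has
  polynomial size and can be checked in polynomial time, so the problem
  is in NP. A 3-SAT formula is a clause system with $h=1$ throughout,
  and its integer solutions are its satisfying assignments. The bases of
  the matroids $N_1,N_2$ from Section~\ref{sec:proof} can be listed in
  polynomial time, as their rank is $220$. By Lemmas~\ref{lem:sound} and
  \ref{lem:complete} they have an amalgam if and only if the formula is
  satisfiable. Setting all variables to $\frac12$ always solves the
  system, so they have a $\frac12$-integral fractional amalgam.
\end{proof}

We have made no effort to lower the rank $220$, and we do not know the
least rank of a counterexample to Problem~\ref{prob:csirmaz}. Moreover,
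while our two matroids are representable, their fractional amalgams are
built from V\'amos cubes. This leaves a stronger question unanswered.

\begin{problem}
  Are there two matroids without an amalgam that have a fractional
  amalgam proportional to the rank function of a subspace arrangement?
\end{problem}

\end{document}
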